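\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Loc}{Loc}

\title{Uniform affine Fourier restriction for convex cones in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hickman's affine restriction conjecture for cones over smooth convex bodies is proved in $\R^4$, for the full range of exponents and with a constant independent of the cone. No curvature, finite type or multiplicity hypothesis is made. In every higher dimension the uniform, scale-invariant estimate is proved for part of the conjectured range, and the rest of the conjecture is reduced to a local estimate in which an $R^{\eps}$ loss is permitted.
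\end{abstract}

\paragraph{0. Introduction.} Let $\Omega\subset\widehat{\R}^n$ be a convex body with smooth boundary $\Sigma$, containing the origin in its interior. Write $\phi$ for its Minkowski functional, $\kappa$ for the Gaussian curvature of $\Sigma$ and $w$ for the function, homogeneous of degree $0$, which equals $\kappa|\nabla\phi|^{n+1}$ on $\Sigma$. In \cite{Hickman} Hickman considered the inequality
\begin{equation}\label{main}
\bigg(\int_{\widehat{\R}^n}|\widehat{G}(\xi,\phi(\xi))|^q\,w(\xi)^{1/(n+1)}\,\frac{\ud\xi}{\phi(\xi)}\bigg)^{1/q}\leq A\|G\|_{L^p(\R^{n+1})},\qquad q=\frac{n-1}{n+1}\,p',
\end{equation}
for $G\in\Sc(\R^{n+1})$. When $n=2$ he proved it for $1\leq p<4/3$ with $A$ independent of $\Sigma$, by combining Nicola's slicing argument \cite{Nicola} with Sj\"olin's theorem on convex curves \cite{Sjolin}. He conjectured that \eqref{main} holds in every dimension for $1\leq p<\frac{2n}{n+1}$.

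For the circular cone the conjecture was established by Wolff \cite{Wolff} when $n=3$ and by Ou and Wang \cite{OuWang} when $n=4$. These results give no control as the curvature degenerates. The same is true of the recent work \cite{OpenAI} on positively curved surfaces. For general $\Sigma$, slicing reduces \eqref{main} to a restriction estimate for $\Sigma$ with affine surface measure. However, for $n\geq3$ no such estimate appears to be known for all convex $\Sigma$ at any $p>1$ on the scaling line; see \cite{CZ} for a discussion of this problem. The closest result is that of Oberlin \cite{Oberlin2012}. After slicing it gives \eqref{main} for $p<4/3$, with a constant depending on the multiplicities of certain maps associated to $\Sigma$. For smooth surfaces in $\R^3$, Li \cite{Li} obtained the affine $L^2$ restriction estimate with an $\eps$-loss and a constant depending on the surface.

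Here the conjecture is proved for $n=3$, with a uniform constant, by working directly on the cone. For $n\geq4$ uniform estimates are obtained in a smaller range, and the full conjecture is not settled.

The argument uses the broad--narrow method of Bourgain and Guth \cite{BG}, together with a form of the multilinear restriction theorem \cite{BCT} which requires no bounds on second derivatives. The usual decomposition into caps is not available for a general convex body. It is replaced by a cutting of the space of hyperplanes in Section 2, and by a decomposition into approximate vertices, faces and edges in Section 3. These two sections give local estimates, whose losses are removed in Section 4. The results are stated in Section 1.

\paragraph{1. Uniform restriction theorem.} The main result is as follows.

\begin{thm}\label{mainthm} The inequality \eqref{main} holds, with $A$ depending only on $n$ and $p$, in each of the following cases:
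\begin{itemize}
\item[i)] $n=3$ and $1\leq p<3/2$;
\item[ii)] $n\geq4$ and $p'>n+\frac{2}{n-1}$.
\end{itemize}
\end{thm}

\begin{remark}
\begin{itemize}
\item[a)] The range in i) is sharp, as the circular cone shows. The relation between $p$ and $q$ is forced by dilation.
\item[b)] Case i) contains the Stein--Tomas exponents $(p,q)=(4/3,2)$. By \cite[\S3]{Hickman}, a continuous weight for which that estimate holds is at most a constant multiple of $w^{1/4}$. This necessary condition is therefore also sufficient.
\end{itemize}
\end{remark}

Some notation is needed to describe the proof. From now on $n\geq3$ and
\begin{equation*}
\alpha:=\frac{n-1}{n+1},\qquad r:=p',\qquad q=\alpha r,\qquad\textrm{so that}\quad r/q'=r-1/\alpha.
\end{equation*}
The origin is no longer required to lie in $\Omega$. Constants $c,C$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, never depend on $\Sigma$. They may depend on the dimension, the exponents and any parameters shown as subscripts. The symbol $B_R$ denotes any ball of radius $R\geq2$.

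Let $\ud\mu_\Sigma:=\kappa^{1/(n+1)}\ud\sigma$ be affine surface measure. Points with $\kappa=0$ carry no mass and are tacitly deleted from $\Sigma$, so that the outer unit normal $\nu$ is injective. In the co-ordinates $z=s(\omega,1)$, with $s>0$ and $\omega\in\Sigma$, the measure in \eqref{main} is $\ud\mu=s^{n-2}\,\ud s\,\ud\mu_\Sigma(\omega)$. Thus \eqref{main} is dual to
\begin{equation}\label{ext}
\|Ef\|_{L^r(\R^{n+1})}\lesssim\|f\|_{L^{q'}(\mu)},\qquad Ef(x):=\int e^{2\pi ix\cdot z}f(z)\,\ud\mu(z).
\end{equation}
For $X\subset\R^n$ put $[X]:=\{s(\omega,1):1\leq s\leq2,\ \omega\in X\}$, and let $\Sigma_0:=\Sigma\cap B(0,1)$. Write $\Loc(r)$ for the assertion that
\begin{equation*}
\|Ef\|_{L^r(B_R)}\lesssim_\eps R^\eps\|f\|_{L^{q'}(\mu)}
\end{equation*}
for all $\eps>0$, all $\Sigma$, all $B_R$ and all $f$ supported in $[\Sigma_0]$. Theorem \ref{mainthm} follows at once from the next three propositions.

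\begin{prop}\label{alldim} $\Loc(r)$ holds for $r>n+\frac{2}{n-1}$.
\end{prop}

\begin{prop}\label{four} If $n=3$, then $\Loc(3)$ holds.
\end{prop}

\begin{prop}\label{global} If $r_0\geq\frac{2n}{n-1}$ and $\Loc(r_0)$ holds, then \eqref{ext} holds for all $r>r_0$.
\end{prop}

To prove a local estimate of this kind it suffices to prove its restricted weak-type version, for functions with $|f|\leq\chi_F$. Indeed, if $\|f\|_{q'}=1$, then the part of $f$ where $|f|\notin[R^{-C},R^C]$ has negligible $L^1$ norm, and only $O(\log R)$ dyadic values of $|f|$ and $|Ef|$ matter.

Three standard properties of affine surface measure will be used. First, an invertible affine map $T$ multiplies it by $|\det T|^\alpha$. Hence, for $t>0$, the linear map $L:s(\omega,1)\mapsto ts(T\omega,1)$ takes the cone over $\Sigma$ to the cone over $T\Sigma$ and multiplies $\mu$ by $|\det L|^\alpha$. Such a \emph{rescaling} preserves the ratio $\|Ef\|_r/\|f\|_{q'}$. Second, H\"older's inequality gives $\mu_\Sigma(X)\lesssim|\nu(X)|^{1/(n+1)}$ for $X\subset\Sigma_0$. By John's theorem it follows that (see also \cite{Oberlin2003})
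\begin{equation}\label{convexset}
\mu_\Sigma(X)\lesssim|X|^\alpha\qquad\textrm{for every convex $X\subset\R^n$.}
\end{equation}
Third, if $N:=\kappa^{-1/(n+1)}\nu$, then integration in polar co-ordinates gives
\begin{equation}\label{star}
|\{tN(\omega):0\leq t\leq1,\ \omega\in X\}|=\frac1n\int_X|N|^n\kappa\,\ud\sigma=\frac{\mu_\Sigma(X)}{n}.
\end{equation}

It is convenient to treat two hypersurfaces $\Gamma\subset\R^D$ together. One is $\Sigma$, with $D=n$, the measure $\mu_\Sigma$ and the normal field $Y:=-N$. The other is $[\Sigma]$, with $D=n+1$, the measure $\mu$ and the normal field $Y:=(-N(\omega),N(\omega)\cdot\omega)$. In statements about $\Gamma$ the measure is called $\mu$ and the extension operator $E$. If $\ud S$ is surface measure on $\Gamma$, then in both cases
\begin{equation}\label{normal}
\ud\mu\leq\frac{\ud S}{|Y|}\qquad\textrm{and}\qquad Y(z)\cdot(z'-z)\geq0\quad\textrm{for all $z,z'\in\Gamma$.}
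\end{equation}
Given a basis $y_1,\dots,y_D$, write $x=\sum x_jy_j$, $Y=\sum Y^jy_j$ and $z_j=z\cdot y_j$. By \eqref{normal}, $z-z'$ is orthogonal to some convex combination of $Y(z)$ and $Y(z')$. Consequently a set $Z\subset\Gamma$ on which $Y^j>0$ is a graph over the co-ordinates other than $z_j$. For $f$ supported in $Z$ and any $t$, Plancherel's theorem gives
\begin{equation}\label{energy}
\int_{x_j=t}|Ef|^2\prod_{i\neq j}\ud x_i\leq\frac{1}{|\det(y_1,\dots,y_D)|}\int\frac{|f|^2}{Y^j}\,\ud\mu.
\end{equation}
If moreover $|Y^i|\leq\tau Y^j/D$ on $Z$ for all $i\neq j$, then
\begin{equation}\label{lip}
|\zeta_j|\leq\tau|(\zeta_1,\dots,\zeta_D)|\qquad\textrm{for all $\zeta\in Z-Z$.}
\end{equation}

These two facts are all that the multilinear restriction theorem requires. The proof below follows the inductions on scales of Guth \cite{Guth} and Bejenaru \cite{Bejenaru}.

\begin{lemma}\label{multi} Let $2\leq k\leq D$ and $\eps>0$. There is $\tau>0$ with the following property. For $1\leq j\leq k$ let $u_j$ be a bounded function on $\R^D$ whose Fourier support $Z_j$ is compact and satisfies \eqref{lip}, and suppose $\int_{x_j=t}|u_j|^2\leq\E_j$ for all $t$. If $Z_1$ has diameter at most $d$, where $d\geq1$, then
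\begin{equation*}
\int_{B_R}\prod_{j=1}^k|u_j|^{2/(k-1)}\lesssim(dR)^\eps d^{(D-k)/(k-1)}\prod_{j=1}^k\E_j^{1/(k-1)}.
\end{equation*}
\end{lemma}

\begin{proof} By dilation assume $d=1$, and take $1/\tau$ to be an integer. Let $W(x):=(1+|x|)^{-2D}$. Convolving $W$ with a suitable non-negative Schwartz function gives $\psi\sim W$ with $\hat\psi$ supported in $B(0,1)$. Define
\begin{equation*}
a_{j,\rho}(x):=\rho^{-1}\int|u_j(y)|^2\psi\big((x-y)/\rho\big)\,\ud y.
\end{equation*}
Then $a_{j,\rho}\lesssim\E_j$, and the values of $a_{j,\rho}$ on a cube of side $\rho$ are comparable. Also $|u_1|^2\lesssim a_{1,1}$. By H\"older's inequality in the remaining factors, the integral of $\prod|u_j|^{2/(k-1)}$ over a unit cube with centre $x$ is therefore $\lesssim\prod a_{j,1}(x)^{1/(k-1)}$.

Let $Q$ be a cube of side $\rho':=\rho/\tau$ and centre $x_Q$, and let $X$ be the set of centres of its subcubes of side $\rho$. By \eqref{lip}, the Fourier support of $a_{j,\rho}$ lies in $\{|\zeta_j|\leq1/\rho'\}$. Hence, if $\pi_j$ deletes the $j$th co-ordinate, then for $x\in Q$
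\begin{equation*}
a_{j,\rho}(x)\lesssim b_j(\pi_jx):=\frac1{\rho'}\int_{\pi_jy=\pi_jx}a_{j,\rho}(y)W\big((y-x_Q)/\rho'\big)\,\ud y_j.
\end{equation*}
Since $\rho^{-D}W(\cdot/\rho)*W(\cdot/\rho')\lesssim W(\cdot/\rho')$, one has $\sum_{\pi_jX}b_j\lesssim a_{j,\rho'}(x_Q)$. Apply the discrete Loomis--Whitney inequality in the first $k$ co-ordinates, and H\"older's inequality and the inclusion $\ell^1\subset\ell^{k/(k-1)}$ in the others. This gives
\begin{equation*}
\sum_{x\in X}\prod_ja_{j,\rho}(x)^{1/(k-1)}\leq C\prod_ja_{j,\rho'}(x_Q)^{1/(k-1)},
\end{equation*}
with $C$ independent of $\tau$. Iterating $\lceil\log(2R)/\log(1/\tau)\rceil$ times proves the lemma if $\tau$ is small enough.
\end{proof}

\paragraph{2. Local estimates in all dimensions.} The following form of the cutting lemma will be used; see \cite{CF} and, for the weighted version, \cite{Matousek}. Given finitely many weighted hyperplanes in $\R^d$ and $t>1$, one can cover $\R^d$ by $O(t^d)$ possibly unbounded simplices so that the hyperplanes meeting the interior of any one simplex carry at most a fraction $1/t$ of the total weight.

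\begin{lemma}\label{cut} Let $\ell\in\{1,2\}$, $1\leq a\leq2$ and $S_1,\dots,S_\ell\subset\Gamma\cap B(0,4)$. Suppose every symmetric convex set $H\subset\R^D$ satisfies
\begin{equation}\label{hull}
|H|\gtrsim\min_i\mu\{z\in S_i:Y(z)\in H\}^a.
\end{equation}
Let $\gamma:=\frac{D+a}{D-1}$ and $b>D-1$. If $|f_i|\leq\chi_{F_i}$ with $F_i\subset S_i$, then for all $\lambda>0$
\begin{equation*}
\big|\{x\in B_R:\min_i|Ef_i(x)|>\lambda\}\big|\lesssim_{\eps,b}R^\eps\lambda^{-\gamma}\prod_{i=1}^\ell\big(\mu(F_i)/\lambda\big)^b.
\end{equation*}
\end{lemma}

\begin{proof} Call the set $U$ and put $m_i:=\mu(F_i)$. If $U$ is non-empty, then $\lambda\leq m_i\lesssim1$, so the estimate is trivial for $\lambda\leq R^{-D}$. Since $\int_{S_i}|Y|\,\ud\mu\lesssim1$, deleting the points where $|Y|>CR^D$ changes $Ef_i$ by at most $R^{-D}/2$. After enlarging $R$ polynomially one may therefore assume that $|Y|\leq R$ on each $S_i$, and that $R$ is large compared with constants $t\ll K\ll K_1$ chosen below.

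Let $Q_0:=[-R^{-3D},R^{-3D}]^D$ and $H_i:=\conv(Q_0\cup\pm Y(F_i))$. Let $\mathcal A$ be the least constant for which
\begin{equation}\label{induct}
|U|\leq\mathcal A\,\lambda^{-\gamma}\prod_i(m_i/\lambda)^b|H_i|^\eps
\end{equation}
holds for all $F_i$, $f_i$ and $\lambda$. It is finite, and it suffices to show $\mathcal A\lesssim_{\eps,b}R^{C\eps}$. Again only $\lambda>R^{-D}$ need be considered. By \eqref{hull}, the set $H:=\conv\bigcup_iH_i\subset B(0,R)$ has $|H|\gtrsim\lambda^a\gtrsim R^{-2D}$, and so $KQ_0\subset H$. The support function of a set $X$ is denoted $h_X$.

Partition each $F_i$ into at most $M=O(K_1^D)$ pieces $\beta$, on each of which $Y\in y_\beta+K_1^{-1}H_i$ for some $y_\beta\in H_i$. Call $\beta$ \emph{significant} at $x$ if $|E(f_i\chi_\beta)(x)|>\lambda/2M$. Call $x\in U$ \emph{narrow} if there is $\zeta\neq0$ such that
\begin{equation}\label{narrow}
|y_\beta\cdot\zeta|\leq h_H(\zeta)/K\qquad\textrm{for all significant pieces $\beta$ of all the $F_i$.}
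\end{equation}

If $x$ is not narrow, then choosing $\zeta$ successively orthogonal to the vectors already selected produces $D$ significant pieces whose vectors $y_1,\dots,y_D$ have $|\det(y_1,\dots,y_D)|\gtrsim K^{-D}|H|$. By Cramer's rule, $Y^i=\delta_{ij}+O(K^D/K_1)$ on the $j$th piece. For large $K_1$, Lemma \ref{multi} applies in this basis with $k=D$; the change of co-ordinates distorts lengths by at most a power of $R$. By \eqref{energy}, the points which are not narrow have measure
\begin{equation*}
\lesssim_{K_1}R^{C\eps}|H|^{-1/(D-1)}\big(\max_im_i/\lambda^2\big)^{D/(D-1)}\lesssim R^{C\eps}\lambda^{-\gamma}\prod_i(m_i/\lambda)^b.
\end{equation*}

If $x$ is narrow, choose $i$ with $h_{H_i}(\zeta)=h_H(\zeta)$. Use linear co-ordinates, depending only on $i$, in which $H_i$ contains $B(0,c)$ and lies in the unit ball of $\ell^1$. After scaling, $\zeta$ belongs to
\begin{equation*}
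\Pi:=\{\zeta:\|\zeta\|_\infty=1,\ h_{Q_0}(\zeta)\leq1/K\},
\end{equation*}
and the right-hand side of \eqref{narrow} is at most $1/K$. On each face of the cube apply the cutting lemma to the hyperplanes $y_\beta\cdot\zeta=0$, for $\beta\subset F_i$, with weights $\mu(\beta)$. This covers $\Pi$ by $O(t^{D-1})$ convex polytopes $\Delta\subset\Pi$, each with $O(1)$ vertices, so that the pieces for which $y_\beta\cdot\zeta$ changes sign on $\Delta$ have total mass at most $m_i/t$.

Let $\Delta$ contain the vector $\zeta$ associated to $x$. For each significant $\beta\subset F_i$, either there is such a change of sign, or $|y_\beta\cdot\zeta'|\leq1/K$ at some vertex $\zeta'$ of $\Delta$. The significant pieces of $F_i$ are thus contained in $O(1)$ disjoint unions of pieces $F'$, depending only on $i$ and $\Delta$, each of which satisfies
\begin{equation*}
\mu(F')\leq m_i/t\qquad\textrm{or}\qquad|\conv(Q_0\cup\pm Y(F'))|\lesssim|H_i|/K.
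\end{equation*}
In the second case the hull lies in $H_i\cap\{|y\cdot\zeta'|\leq2/K\}$, which explains the bound. The remaining pieces contribute at most $\lambda/2$, so $|E(f_i\chi_{F'})(x)|>c\lambda$ for one of the $F'$. Apply \eqref{induct} with $F'$ in place of $F_i$ and $c\lambda$ in place of $\lambda$, and sum over $i$, $\Delta$ and $F'$. Altogether,
\begin{equation*}
\mathcal A\leq C_{K_1}R^{C\eps}+C_b\,t^{D-1}(t^{-b}+K^{-\eps})\mathcal A.
\end{equation*}
The last term is at most $\mathcal A/2$ if first $t$ and then $K$ is chosen large.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{alldim})] Take $\Gamma=\Sigma$, $\ell=1$ and $S_1=\Sigma_0$. By \eqref{star}, the hypothesis \eqref{hull} holds with $a=1$, so $\gamma=1/\alpha$. Since $b:=r-1/\alpha>n-1$, the lemma shows that the extension operator of $\Sigma_0$ maps $L^{q'}(\mu_\Sigma)$ to $L^r(B_R)$ with norm $O_\eps(R^\eps)$. Now slice the cone, as in \cite{Nicola}. The Hausdorff--Young inequality in $x_{n+1}$ and Minkowski's inequality give
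\begin{equation*}
\|Ef\|_{L^r(B_R)}\lesssim_\eps R^\eps\big\|\,\|f(s(\cdot,1))\|_{L^{q'}(\mu_\Sigma)}\big\|_{L^{r'}_s([1,2])}\lesssim R^\eps\|f\|_{q'},
\end{equation*}
because $r'\leq q'$.
\end{proof}

On the cone the lemma also gives a bilinear estimate. Call $\Sigma_1,\Sigma_2\subset\Sigma_0$ \emph{separated} if $\nu(\omega_2)\cdot(\omega_2-\omega_1)\geq1/(8n)$ for all $\omega_1\in\Sigma_1$ and $\omega_2\in\Sigma_2$.

\begin{cor}\label{bilocal} If $\Sigma_1,\Sigma_2$ are separated, then the conclusion of Lemma \ref{cut} holds for $S_i=[\Sigma_i]$, $\ell=2$, $b=n+1$ and $\gamma=(1+1/n)^2$.
\end{cor}

The important point is that $(1+1/n)^2<1/\alpha$.

\begin{proof} One has to verify \eqref{hull} with $a=1+1/n$. Let $X_i:=\{\omega\in\Sigma_i:Y(\omega)\in H\}$ and $m:=\min_i\mu_\Sigma(X_i)$, and assume $m>0$. By \eqref{star} there is $y'\in Y(X_2)$ with $|y'|\gtrsim m^{1/n}$. Let $\pi$ be the orthogonal projection onto $(y')^\perp$, and let $\mathcal Y:=\{tY(\omega):0\leq t\leq1,\ \omega\in X_1\}\subset H$.

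If $y,\tilde y\in\mathcal Y$ come from $\omega,\tilde\omega$, then $(y-\tilde y)\cdot(\omega,1)\leq0\leq(y-\tilde y)\cdot(\tilde\omega,1)$. Thus $y-\tilde y$ is orthogonal to $(\xi,1)$ for some $\xi\in\conv\Sigma_1$. Separation gives $y'\cdot(\xi,1)\gtrsim|y'|$, and hence $|\pi(y-\tilde y)|\gtrsim|y-\tilde y|$. The set in \eqref{star}, with $X=X_1$, is therefore a Lipschitz image of $\pi\mathcal Y$, so $|\pi H|\gtrsim m$. By convexity, $|H|\gtrsim|y'||\pi H|\gtrsim m^{1+1/n}$.
\end{proof}

\paragraph{3. The local estimate in four dimensions.} In this section $n=3$. After a finite decomposition and a rotation, the relevant part of $\Sigma_0$ lies on the graph of the convex function $g$ describing the lower boundary of $\Omega$, and $v:=\nabla g$ satisfies $|v|\leq1$ there. If $J:=\det D^2g$, then
\begin{equation*}
\ud\mu_\Sigma=J^{1/4}\ud\eta,\qquad Y=J^{-1/4}y,\qquad y(\eta):=\big(-v(\eta),\,1,\,\eta\cdot v(\eta)-g(\eta)\big).
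\end{equation*}
Fix $|f|\leq\chi_F$. For $Z\subset\R^2$ let $f_Z$ and $F_Z$ be the parts of $f$ and $F$ with $\eta\in Z$. By H\"older's inequality,
\begin{equation}\label{EZ}
\E(Z):=\int_{F_Z}J^{1/4}\,\ud\mu\lesssim\min\big\{\mu(F_Z)^{2/3}|v(Z)|^{1/3},\ |Z|^{1/2}|v(Z)|^{1/2}\big\}.
\end{equation}

Let $\B(\xi,\eta):=g(\xi)-g(\eta)-v(\eta)\cdot(\xi-\eta)\geq0$, and define the \emph{thickness} of $Z$ by $\thk Z:=\sup_{Z\times Z}\B$. With $v_i=v(\eta_i)$, one has the identity
\begin{equation}\label{fourpt}
(\eta_1-\eta_2)\cdot(v_3-v_4)=\B(\eta_1,\eta_4)+\B(\eta_2,\eta_3)-\B(\eta_1,\eta_3)-\B(\eta_2,\eta_4).
\end{equation}
In particular, $\B(\eta_1,\eta_2)\leq(\eta_1-\eta_2)\cdot(v_1-v_2)$.

Suppose $\thk Z\leq\delta$ and $|Z|>0$; null sets will be ignored. Choose $\eta_0\in Z$ and, by John's theorem, a matrix $A$ such that the ellipse $P_Z:=AB(0,1)$ satisfies $Z-Z\subset P_Z\subset2\conv(Z-Z)$. The \emph{normalisation} of $Z$ at thickness $\delta$ is
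\begin{equation*}
\tilde\eta:=A^{-1}(\eta-\eta_0),\qquad\tilde g:=\B(\eta,\eta_0)/\delta,\qquad\tilde v:=A^T(v-v_0)/\delta,\qquad\tilde\B:=\B/\delta.
\end{equation*}
By \eqref{fourpt}, on $Z$ the values of $\tilde\eta$ and $\tilde v$ form sets of diameter at most $1$ and $4$ respectively, and $0\leq\tilde g\leq1$. Hence $|Z||v(Z)|\lesssim\delta^2$. The associated rescaling $L(\tilde\eta,\tilde g,1)=(\eta,g,1)$ satisfies
\begin{equation}\label{LT}
|\det L|\sim\delta|P_Z|,\qquad L^Ty(\eta)=\big(A^T(v_0-v(\eta)),\ \delta,\ \B(\eta_0,\eta)\big)=:\delta\tilde y(\eta).
\end{equation}
In all applications $\eta$, $g$, $v$ and $\delta$ are $O(1)$ on $Z$, so $\|L\|\lesssim1$.

\begin{lemma}\label{pack} Let $\mathcal F$ be a family of disjoint sets of thickness at most $\delta$, on which $|\eta|\leq1$ and $|v|\leq4$. Then
\begin{equation*}
\sum_{Z\in\mathcal F}\big(|P_Z|/\delta\big)^{1/2}\E(Z)\lesssim\Big(\sum_{Z\in\mathcal F}\mu(F_Z)\Big)^{2/3}.
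\end{equation*}
\end{lemma}

\begin{proof} Put $V_\xi:=\{v(\eta):\B(\xi,\eta)\leq\delta\}$. Since $\B$ is convex in its first variable, $\B(\xi,\eta)\leq\delta$ for $\xi\in\conv Z$ and $\eta\in Z$; thus $v(Z)\subset V_\xi$. The set $\conv Z$ contains a translate $\xi_Z+2cP_Z$. If $\xi\in\xi_Z+cP_Z$, $h\in cP_Z$ and $\B(\xi,\eta)\leq\delta$, then \eqref{fourpt} gives
\begin{equation*}
h\cdot(v(\eta)-v_0)\leq\B(\xi+h,\eta_0)+\B(\xi,\eta)\leq2\delta.
\end{equation*}
Hence $|V_\xi|\lesssim\delta^2/|P_Z|$ for these $\xi$. The sets $v(Z)$ are disjoint, so
\begin{equation*}
\sum_Z\frac{|P_Z|^2}{\delta^2}|v(Z)|\lesssim\sum_Z\int_{\xi_Z+cP_Z}\frac{|v(Z)|}{|V_\xi|}\,\ud\xi\leq|B(0,1)|.
\end{equation*}
As also $\sum|v(Z)|\lesssim1$, it follows that $\sum(|P_Z|/\delta)^{3/2}|v(Z)|\lesssim1$. Now use \eqref{EZ} and H\"older's inequality.
\end{proof}

Let $K$ be large, $\rho:=c/K$ with $c$ small, and $K_1\geq\rho^{-7}$. Given $Z$ with $\thk Z\leq\delta$, partition it into $O_{K_1}(1)$ \emph{pieces} $\beta$ on which $\tilde\eta$ and $\tilde v$ vary by at most $1/K_1$, and choose a representative $\eta_\beta$ of each. By \eqref{fourpt}, $\tilde\B$ varies by $O(1/K_1)$ on a product of two pieces, and so does $\tilde y$ on a piece. Call $(\beta,\beta')$ \emph{broad} if $\tilde\B(\eta_\beta,\eta_{\beta'})>\rho^3$, and set
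\begin{equation*}
\Br_Z:=\max_{(\beta,\beta')\textrm{ broad}}\min\{|Ef_\beta|,|Ef_{\beta'}|\}.
\end{equation*}
The next lemma uses the fact that $\eta$ has only two components.

\begin{lemma}\label{edges} There are five finite families, each consisting of disjoint subsets $Z'\subset Z$ with $\thk Z'\leq\delta/K$, such that pointwise
\begin{equation*}
|Ef_Z|\leq C\max_{Z'}|Ef_{Z'}|+C_{K_1}\Br_Z.
\end{equation*}
Here the maximum is over all five families and $C$ is absolute.
\end{lemma}

\begin{proof} Work in normalised co-ordinates and drop the tildes. The sets $Z'$ will be unions of pieces, formed by grouping representatives. For the first family, group them according to the square of a $\rho$-grid which contains $\eta$. For the second, do the same with $v$.

A \emph{flag} at a representative $\eta_1$ is a pair of representatives $(\eta_2,\eta_3)$ with
\begin{equation*}
\thk\{\eta_1,\eta_2,\eta_3\}\leq\rho^3,\qquad|\eta_2-\eta_1|\geq\rho,\qquad|v_3-v_1|\geq\rho.
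\end{equation*}
Let $a$ and $b$ be the unit vectors in the directions of $\eta_2-\eta_1$ and $v_3-v_1$. By \eqref{fourpt}, $|a\cdot b|\leq2\rho$, so $b=\pm a^\perp+O(\rho)$; call this sign the sign of the flag. For a second flag $(\eta_2',\eta_3')$ at the same point,
\begin{equation*}
(\eta_2-\eta_1)\cdot(v_3'-v_1)\leq\B(\eta_2,\eta_1)+\B(\eta_1,\eta_3')\leq2\rho^3.
\end{equation*}
Thus $a\cdot b'\leq2\rho$, and likewise $a'\cdot b\leq2\rho$. Since $a\cdot(a')^\perp=-a'\cdot a^\perp$, two flags at $\eta_1$ of the same sign satisfy $|\det(a,a')|\lesssim\rho$.

Fix a sign. To each representative having a flag of that sign, assign a vector $e$ from a maximal $\rho$-separated subset of $S^1$ such that $|e-a|\leq\rho$ for one of these flags. Group these representatives according to
\begin{equation*}
e,\qquad\lfloor\eta\cdot e^\perp/\rho\rfloor,\qquad\lfloor v\cdot e/\rho\rfloor.
\end{equation*}
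The two signs give the third and fourth families. The fifth consists of the intersections of a member of the third with a member of the fourth. Two points in the same member of any family satisfy $(\eta-\eta')\cdot(v-v')\lesssim\rho$, which gives the bound on thickness.

Any set $X$ of representatives with $\thk X\leq\rho^3$ is covered by $O(1)$ members of the first family, or of the second, or of the third and fourth together. This is clear if $X$ or $v(X)$ has diameter at most $2\rho$. Otherwise every point of $X$ has a flag within $X$. Fix one of them, with directions $a_0,b_0$. By \eqref{fourpt}, every flag within $X$ has $|a\cdot b_0|\leq2\rho$, and both $\eta\cdot b_0$ and $v\cdot a_0$ vary by at most $2\rho^2$ on $X$. Hence each point of $X$ has been assigned, for at least one sign, a vector $e=\pm a_0+O(\rho)$. There are $O(1)$ such $e$, and for each of them $\eta\cdot e^\perp$ and $v\cdot e$ vary by $O(\rho)$ on $X$. This proves the covering property.

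Finally, fix $x$, let $M$ be the number of pieces and let $X$ consist of the $\eta_\beta$ with $|Ef_\beta(x)|\geq|Ef_Z(x)|/2M$. If $\thk X>\rho^3$, then $|Ef_Z(x)|\leq2M\Br_Z(x)$. Otherwise let $Z^*$ be the union of the covering just found, so that $|Ef_Z(x)|\leq2|Ef_{Z^*}(x)|$. By inclusion--exclusion, $Ef_{Z^*}$ is a sum of $O(1)$ terms $\pm Ef_{Z'}$.
\end{proof}

Fix $\eps>0$ and suppose $\delta\lesssim1$. Iterate the lemma until the thickness is at most $1/R$, which takes $O(1+\log R/\log K)$ steps. If $K$ is large in terms of $\eps$, this produces $O(R^\eps)$ families $\mathcal F$. Each consists of disjoint subsets of $Z$ of thickness at most some $\delta_{\mathcal F}\leq\delta$, and
\begin{equation}\label{iter}
|Ef_Z|\lesssim_{K_1}R^\eps\max_{\mathcal F}\max_{Z'\in\mathcal F}T_{Z'},\qquad
T_{Z'}:=\begin{cases}\Br_{Z'}&\textrm{if $\delta_{\mathcal F}>1/R$,}\\|Ef_{Z'}|&\textrm{if $\delta_{\mathcal F}\leq1/R$.}\end{cases}
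\end{equation}
Here $\Br_{Z'}$ is formed at thickness $\delta_{\mathcal F}$. The constant $K_1$ is now taken large in terms of $K$ and $\eps$.

\begin{proof}[Proof (of Proposition \ref{four})] The decomposition \eqref{iter} is used twice. First let $(\beta,\beta')$ be a broad pair in a set $Z_0$, and work in the normalised co-ordinates of $Z_0$, without tildes. It is claimed that
\begin{equation}\label{claim}
\int_{B_R}|Ef_\beta|^2|Ef_{\beta'}|\lesssim_\eps R^{C\eps}\mu(F_{Z_0}).
\end{equation}
The factor $|Ef_{\beta'}|$ will be carried through the rescalings as a weight, in the spirit of \cite{DZ}. Apply \eqref{iter} to $\beta$, starting from thickness $1/K_1$. By Lemma \ref{pack} and the bound $\E(\beta')\lesssim\mu(F_{Z_0})^{2/3}$, it suffices to show that for $Z\in\mathcal F$ and $\delta=\delta_{\mathcal F}$
\begin{equation}\label{node}
\int_{B_R}T_Z^2\,|Ef_{\beta'}|\lesssim_\eps R^\eps\big(|P_Z|/\delta\big)^{1/2}\E(Z)\,\E(\beta')^{1/2}.
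\end{equation}

Let $L$ be the rescaling which normalises $Z$, and use the variable $\tilde x=L^Tx$, in which the normal field is $L^TY$. Since $Z\subset\beta$, one has $\|A\|+\delta\lesssim1/K_1$. By \eqref{LT}, on $\beta'$
\begin{equation*}
L^Ty=y_3+O(1/K_1),\qquad y_3:=\big(0,0,0,\B(\eta_\beta,\eta_{\beta'})\big),\qquad\rho^3<|y_3|\leq1.
\end{equation*}

Suppose $\delta>1/R$, and take a broad pair $(\beta_1,\beta_2)$ in $Z$. Put $y_j:=\tilde y(\eta_{\beta_j})$ for $j=1,2$. The first three components of $y_j$ are $(-\tilde v_j,1)$, and $|\tilde v_1-\tilde v_2|\geq\rho^3$. Let $y_4:=(e,0,0)$, where $e$ is a unit vector orthogonal to $\tilde v_1-\tilde v_2$. These four vectors are bounded and $|\det(y_1,\dots,y_4)|\geq\rho^6$. In this basis the cones over $\beta_1,\beta_2,\beta'$ satisfy \eqref{lip} for $j=1,2,3$ respectively, and the first has diameter $O(1)$. By \eqref{energy} and \eqref{LT}, Lemma \ref{multi} applies with $k=3$ and
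\begin{equation*}
\E_1=\E_2=C_K|\det L|\,\E(Z)/\delta,\qquad\E_3=C_K|\det L|\,\E(\beta').
\end{equation*}
Returning to the variable $x$, one obtains
\begin{equation*}
\int_{B_R}|Ef_{\beta_1}||Ef_{\beta_2}||Ef_{\beta'}|\lesssim_\eps R^\eps|\det L|^{-1}\E_1\E_3^{1/2}.
\end{equation*}
Summing over the broad pairs gives \eqref{node}.

If $\delta\leq1/R$, then $\tilde x_3=\delta x_3$ varies by $O(1)$ on $B_R$. Cover the corresponding slab by unit cubes $Q$ in the $\tilde x$ variable. The function $Ef_Z$ has bounded Fourier support, so \eqref{energy} in the third co-ordinate gives $\sum_Q\sup_Q|Ef_Z|^2\lesssim\E_1$. In the fourth co-ordinate it gives $\int_Q|Ef_{\beta'}|\,\ud\tilde x\lesssim\E_3^{1/2}$. Thus \eqref{node} holds in this case too, and \eqref{claim} is proved.

Now apply \eqref{iter} to the whole of $f$. For $Z\in\mathcal F$ one has
\begin{equation*}
\int_{B_R}T_Z^3\lesssim_\eps R^{C\eps}\mu(F_Z).
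\end{equation*}
If $\delta_{\mathcal F}>1/R$, this follows from \eqref{claim}: the inequality is invariant under rescaling, and normalising $Z$ sends $B_R$ into a ball of radius $O(R)$. If $\delta_{\mathcal F}\leq1/R$, it follows from $|Ef_Z|\leq\mu(F_Z)$ and
\begin{equation*}
\int_{B_R}|Ef_Z|^2\lesssim R\,\E(Z)\lesssim R\delta_{\mathcal F}\leq1,
\end{equation*}
by \eqref{energy} and \eqref{EZ}. The members of each family are disjoint, so summation gives $\int_{B_R}|Ef|^3\lesssim_\eps R^{C\eps}\mu(F)$. Since $q'=3$ when $r=n=3$, this proves $\Loc(3)$.
\end{proof}

\paragraph{4. Passage to the whole cone.} The first step is an adaptation of Tao's $\eps$-removal argument \cite{Tao}. The covering lemma on which it is based is needed twice, so it is stated for a general pseudo-metric.

\begin{lemma}\label{sparse} Let $\rho_0,\dots,\rho_k>0$ satisfy $\rho_{i+1}\geq2\rho_i$. A pseudo-metric space with at most $M$ points is covered by $O(kM^{1/k}\log2M)$ families of balls. In each family, for some $i<k$, the balls have radius $2\rho_i$ and their centres are $\rho_{i+1}/2$-separated.
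\end{lemma}

\begin{proof} For each $x$ there is $i<k$ with $\#B(x,\rho_{i+1})\leq M^{1/k}\#B(x,\rho_i)$. Classify the points by $i$ and by the dyadic size of $\#B(x,\rho_i)$. In each class take as centres a maximal set of points with mutual distances greater than $2\rho_i$. Their $\rho_i$-balls are disjoint, so at most $2M^{1/k}$ centres lie within $\rho_{i+1}/2$ of any given one. Colour the centres greedily.
\end{proof}

\begin{lemma}\label{removal} Suppose $\Loc(r)$ holds with $\frac{2n}{n-1}\leq r<\infty$, and let $\vartheta:=\max\{q,q'\}/r\leq1$. Let $f$ be supported in $[\Sigma_0]$ with $\|f\|_{q'}\leq1$. If $0<\lambda\leq1/2$ and $U\subset\{|Ef|>\lambda\}$, then
\begin{equation*}
|U|\lesssim_\eps\lambda^{-r\vartheta-\eps}\sup_B|U\cap B|^{1-\vartheta},
\end{equation*}
where $B$ ranges over balls of radius $\lambda^{-C_\eps}$.
\end{lemma}

\begin{proof} Call $Q=\{s(\omega,1):s\in I,\ \omega\in X\}$ a \emph{cell} if $I\subset[1,2]$ is an interval and $X\subset\Sigma_0$. The set of $\xi\in B(0,1)$ with $|x\cdot(\xi,1)|\leq|x|^{1/2}$ is convex and has volume $O(|x|^{-1/2})$. Integrating in $s$ and using \eqref{convexset} therefore gives
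\begin{equation}\label{decay}
|E\chi_Q(x)|\lesssim\int_{\Sigma_0}\frac{\ud\mu_\Sigma(\omega)}{1+|x\cdot(\omega,1)|}\lesssim|x|^{-\alpha/2}.
\end{equation}

Let $x_1,\dots,x_M$ be $(MR/\lambda)^{C_0}$-separated, where $C_0$ is large. Partition $[\Sigma_0]$ into $O((R/\lambda)^{n+1})$ cells of diameter at most $c\lambda/R$. Discard those of mass less than $(\lambda/R)^C$; by H\"older's inequality the integral of $|f|$ over them is at most $\lambda/4$. On each remaining cell let $f_j$ equal the $\mu$-average of $e^{2\pi ix_j\cdot z}f(z)$. Then
\begin{equation*}
|Ef(x_j+x)-Ef_j(x)|\leq\lambda/2\qquad\textrm{for $|x|\leq R$.}
\end{equation*}
By \eqref{decay}, the Gram matrix of the functions $e^{2\pi ix_j\cdot z}$ in $L^2(Q,\mu/\mu(Q))$ has norm at most $2$. So $f\mapsto(f_j)$ is bounded from $L^2$ to $\ell^2L^2$. It is trivially bounded from $L^1$ to $\ell^\infty L^1$ and from $L^\infty$ to $\ell^\infty L^\infty$. Interpolation, followed by $\Loc(r)$, gives for any $\eps'>0$
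\begin{equation}\label{bessel}
\sum_j\|f_j\|_{q'}^{r\vartheta}\lesssim1\qquad\textrm{and}\qquad\sum_j|U\cap B(x_j,R)|^\vartheta\lesssim_{\eps'}R^{\eps'}\lambda^{-r\vartheta}.
\end{equation}

If every $x_j$ lies in $U$, then $\|f_j\|_{q'}\gtrsim\lambda$, and the first bound forces $M<M_0$ for some integer $M_0\sim\lambda^{-r}$. Taking $R=2$, one concludes that $U$ is covered by $M_0$ balls of radius $\rho_0:=(2M_0/\lambda)^{C_0}$. Apply Lemma \ref{sparse} to their centres, with $\rho_{i+1}:=2(3M_0\rho_i/\lambda)^{C_0}$. To each family apply the second bound in \eqref{bessel} with $R=3\rho_i$. The result follows by choosing $k$ large and then $\eps'$ small.
\end{proof}

Call $\{s(\xi,1):2^k\leq s\leq2^{k+1},\ \xi\in X\}$ a \emph{sector} if $k\in\Z$ and $X$ is a convex body. Bounding $|U\cap B|$ by $\Loc(r)$ and rescaling shows the following, for $r$ as in the lemma. If $|f|\leq\chi_F$ and $F$ lies in a sector of volume $V$, then
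\begin{equation}\label{linear}
|\{|Ef|>\lambda\}|\lesssim_\eps(V^\alpha/\lambda)^\eps\lambda^{-r}\mu(F)^{r-1/\alpha}.
\end{equation}
It remains to remove the dependence on $V$. This is first done for one large exponent, using the gain in Corollary \ref{bilocal}.

\begin{lemma}\label{bilinear} Let $r<\infty$ be sufficiently large. There is $c>0$ such that, if $\Sigma_1,\Sigma_2$ are separated, $|f_i|\leq\chi_{F_i}$, $F_i\subset[\Sigma_i]$ and $m_i:=\mu(F_i)$, then
\begin{equation*}
\|Ef_1Ef_2\|_{r/2}\lesssim(m_1m_2)^{1/q'+c}.
\end{equation*}
\end{lemma}

\begin{proof} The conclusion of Corollary \ref{bilocal} is symmetric, so assume $m_1\leq m_2$. For $\Lambda\geq1$ let $U:=\{|Ef_1Ef_2|>m_1m_2/\Lambda\}$; on this set $|Ef_i|>m_i/\Lambda$ for both $i$. Proposition \ref{alldim} applied to $f_2$, and Corollary \ref{bilocal} with $\lambda=m_1/\Lambda$, give
\begin{equation*}
|U\cap B_R|\lesssim_\eps R^\eps\Lambda^Cm_2^{-1/\alpha}\min\{1,X\},\qquad X:=m_2^{1/\alpha-\gamma}(m_2/m_1)^{b+\gamma}.
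\end{equation*}
Apply Lemma \ref{removal} to a normalised multiple of $f_2$, with the exponent $n+2$, for which $\vartheta=\alpha$. This yields
\begin{equation*}
|U|\lesssim_\eps\Lambda^Cm_2^{-1/\alpha-\eps}X^t\qquad\textrm{for $0<t\leq1-\alpha$.}
\end{equation*}
Choose $t$ with $t(b+\gamma)\leq1/4$, and then $\eps$ small. Since $\gamma<1/\alpha$, there is $0<c\leq1/4$ such that
\begin{equation*}
|U|\lesssim\Lambda^Cm_2^{-1/\alpha+2c}(m_2/m_1)^{1/4}\leq\Lambda^C(m_1m_2)^{-1/(2\alpha)+c}.
\end{equation*}
For $r/2>C$ one may now sum over dyadic $\Lambda$.
\end{proof}

Fix such an exponent $r=r_1$, large enough that also $q'<2$. The next step is the bilinear-to-linear argument of Tao, Vargas and Vega \cite{TVV}, with Macbeath regions (see \cite{ELR}) in place of dyadic caps. For a subset $F$ of the whole cone, let $\mathcal M(F,V)$ be the supremum of $\mu(F\cap T)$ over sectors $T$ of volume $V$.

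\begin{lemma}\label{refined} There is $c>0$ such that, if $|f|\leq\chi_F$, $\mu(F)\leq1$ and $V\geq1$, then
\begin{equation*}
\|Ef\|_{r_1}\lesssim\big(V^{-1}+\mathcal M(F,V)\big)^c.
\end{equation*}
\end{lemma}

\begin{proof} Write $r=r_1$ and suppose first that $F\subset[\Sigma]$. For $\xi$ in the interior of $\Omega$ let $M(\xi):=(\Omega-\xi)\cap(\xi-\Omega)$. If $\xi'\in\xi+tM(\xi)$ with $0<t<1$, then
\begin{equation}\label{macbeath}
(1-t)M(\xi)\subset M(\xi')\subset(1+t)M(\xi).
\end{equation}
The first inclusion is immediate. For the second, write $\xi=(\xi'+t\xi'')/(1+t)$ with $\xi''\in\Omega$.

Take a maximal disjoint family of sets $\xi_\theta+\frac1{24}M_\theta$, where $M_\theta:=M(\xi_\theta)$. By \eqref{macbeath} and a comparison of volumes, the sets $\xi_\theta+\frac18M_\theta$ cover the interior of $\Omega$, and the sets $\xi_\theta+\frac14M_\theta$ have bounded overlap. Define \emph{$\theta$-co-ordinates} by an affine map after which $\xi_\theta=0$ and $B(0,\frac1{4n})\subset M_\theta\subset B(0,\frac14)$. There is a partition of unity $\psi_\theta$ subordinate to the sets $\xi_\theta+\frac14M_\theta$ whose derivatives are uniformly bounded in $\theta$-co-ordinates. Let $\mathcal P_\theta$ be the Fourier multiplier with symbol $\psi_\theta(\zeta'/\zeta_{n+1})\psi(\zeta_{n+1})$, where $\psi\in C_c^\infty(1,5)$ equals $1$ on $[2,4]$. The kernels are uniformly integrable and the symbols have bounded overlap. Interpolation between $L^2$ and $L^\infty$ therefore gives
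\begin{equation}\label{orth}
\Big\|\sum_\theta\mathcal P_\theta G_\theta\Big\|_{r/2}\lesssim\Big(\sum_\theta\|G_\theta\|_{r/2}^{(r/2)'}\Big)^{1/(r/2)'}\leq\Big(\sum_\theta\|G_\theta\|_{r/2}^{q'}\Big)^{1/q'}.
\end{equation}
The last step uses $r/2\leq q$, which holds because $n\geq3$.

The open chord joining two distinct points of positive curvature is interior to $\Omega$, so $(Ef)^2=\sum_\theta\mathcal P_\theta\big((Ef)^2\big)$. A pair $(\omega_1,\omega_2)$ contributes to the $\theta$ term only if some point $\xi$ in the middle third of its chord lies in $\xi_\theta+\frac14M_\theta$. Then $(\omega_1-\omega_2)/3\in M(\xi)$, and so $\omega_i\in\xi_\theta+3M_\theta$ by \eqref{macbeath}. In $\theta$-co-ordinates, cut $\Sigma\cap B(0,1)$ into $O(1)$ patches of diameter at most $\frac1{16n}$, and retain the products $\Sigma_1\times\Sigma_2$ which contain a contributing pair.

For every pair in a retained product, some point of the middle third of the chord lies in $\xi_\theta+\frac12M_\theta$. This has two consequences. First, in $\theta$-co-ordinates that point is the centre of a ball of radius $\frac1{8n}$ in $\Omega$, so $\Sigma_1,\Sigma_2$ are separated. Second, if $\bar\xi$ is the midpoint of the chord, then \eqref{macbeath} shows that $M_\theta$ is comparable to $M(\bar\xi)$ and that $\xi_\theta\in\bar\xi+CM(\bar\xi)$. Hence the retained products have bounded overlap as $\theta$ varies. Put $m:=\mu(F)$ and $m_i:=\mu(F\cap[\Sigma_i])$. By \eqref{orth} and the rescaled form of Lemma \ref{bilinear},
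\begin{equation}\label{whitney}
\|Ef\|_r^{2q'}\lesssim\sum_{\theta,\Sigma_1,\Sigma_2}m_1m_2\bigg(\frac{m_1m_2}{|M_\theta|^{2\alpha}}\bigg)^c.
\end{equation}
By \eqref{convexset} and bounded overlap, the right-hand side is $O(m^2)$.

To refine this bound, let $0<\delta<1$. The terms with $m_1m_2\leq\delta|M_\theta|^{2\alpha}$ contribute $O(\delta^cm^2)$. For any other term, $\delta|M_\theta|^\alpha\lesssim m_1\leq1$. Work in $\theta$-co-ordinates and let $P:=\conv(\{0\}\cup\nu(\Sigma_1))$, so that $y\cdot\xi\leq1$ for $y\in P$ and $\xi\in\Omega$. Call $\omega\in\Sigma_1$ \emph{good} if $B(\nu(\omega)/2,\rho)\subset P$.

If $\omega$ is not good, then by convexity $t\nu(\omega)$ lies within $2\rho$ of $\partial P$ for all $0\leq t\leq1/2$. The normals at such points therefore have measure $O(\rho)$, and the points themselves have $\mu_\Sigma$-measure $O(\rho^{1/(n+1)})$. With $\rho:=c\delta^{n+1}$, at least half of the mass of $F\cap[\Sigma_1]$ lies over good points. For good $\omega$, the cap $\{\xi\in\Omega:\nu(\omega)\cdot(\omega-\xi)\leq2\}$ contains $\Sigma_2$. It lies in $B(0,3/\rho)$, since its points satisfy $\nu(\omega)\cdot\xi\geq-3$ and $\nu(\omega)\cdot\xi/2+\rho|\xi|\leq1$.

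In the original co-ordinates this cap has volume at most $C\delta^{-C}$. It is thus contained in the largest cap $\Omega(\omega)$ of at most that volume cut off from $\Omega$ at $\omega$ by a hyperplane parallel to the tangent plane. The set $\Omega(\omega)$ does not depend on $\theta$. By bounded overlap, the remaining terms of \eqref{whitney} sum to at most a constant multiple of
\begin{equation*}
\int_F\mu\big(F\cap[\Omega(\omega)]\big)\,\ud\mu\leq m\,\mathcal M(F,C\delta^{-C}).
\end{equation*}
Choosing $\delta$ in terms of $V$ gives
\begin{equation*}
\|Ef\|_r^{2q'}\lesssim m\min\{m,X\},\qquad X:=V^{-c}+\mathcal M(F,V),
\end{equation*}
and so $\|Ef\|_r^2\lesssim mX^{2/q'-1}$. By a rescaling of determinant one, the same holds for the part of a general $f$ in any shell $2^k\leq s<2^{k+1}$. The Littlewood--Paley inequality in $x_{n+1}$ allows one to sum these squared norms over $k$.
\end{proof}

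The last step is to extract the sectors on which $F$ concentrates and to show that sectors of very different shapes do not interact. Stovall \cite{Stovall} used a related strategy for the hyperbolic paraboloid.

\begin{proof}[Proof (of Proposition \ref{global})] Let $|f|\leq\chi_F$ with $\mu(F)=1$, so that $|Ef|\leq1$. It suffices to prove
\begin{equation}\label{goal}
|\{|Ef|>1/\Lambda\}|\lesssim_\eps\Lambda^{r_0+C\eps}\qquad\textrm{for all $\Lambda\geq2$.}
\end{equation}
Indeed, integration and dilation then give the restricted strong-type form of \eqref{ext} for every $r>r_0$. The Marcinkiewicz theorem applies because $q'\leq r$.

Let $V:=\Lambda^{C_1}$. Successively remove from $F$ sets $F_1,F_2,\dots$ of mass at least $1/V$, each contained in a sector $T_j$ of volume $V$. After at most $V$ steps the remainder $F_0$ has $\mathcal M(F_0,V)\leq1/V$. Write $u_j:=E(f\chi_{F_j})$. If $C_1$ is large, Lemma \ref{refined} gives $|\{|u_0|>1/(2\Lambda)\}|\lesssim1$.

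For $j\geq1$ let $H_j:=\conv(\pm T_j)$, which has volume $\sim V$, and let $H_j^\circ$ be its polar. Define
\begin{equation*}
d(i,j):=\log\inf\{t\geq1:H_i\subset tH_j,\ H_j\subset tH_i\},\qquad U_j:=\{|u_j|>1/(4\Lambda V)\}.
\end{equation*}
Since $u_j$ is bounded by $1$ and has Fourier support in $H_j$, one has $|u_j|>1/(8\Lambda V)$ on $U_j+c(\Lambda V)^{-1}H_j^\circ$. This set has measure at most $\Lambda^C$, because $\|u_j\|_{r_1}\lesssim1$. Hence $U_j$ is covered by $\Lambda^C$ translates of $H_j^\circ$. If $z\in H_i\setminus tH_j$, then any translate of $H_i^\circ$ lies in a slab on which $x\cdot z$ varies by at most $2$, and such a slab contains only a fraction $O(1/t)$ of $H_j^\circ$. It follows that
\begin{equation*}
|U_i\cap U_j|\leq\Lambda^Ce^{-d(i,j)}.
\end{equation*}
Thus, with $\rho_0:=C_2\log\Lambda$ and $C_2$ large, the union of the sets $U_i\cap U_j$ with $d(i,j)>\rho_0$ has measure at most $1$.

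Apply Lemma \ref{sparse} to the indices $j\geq1$, with $\rho_i:=20^i\rho_0$ and $k$ large in terms of $\eps$. Increase the radius of each ball by $\rho_0$, and call the resulting sets of indices \emph{clusters}. The clusters in one family are disjoint. Writing $F_I:=\bigcup_{j\in I}F_j$ for a cluster $I$, one therefore has
\begin{equation}\label{mass}
\sum_I\mu(F_I)\lesssim_\eps\Lambda^\eps.
\end{equation}
Suppose $|Ef(x)|>1/\Lambda$ and $x$ lies outside the two exceptional sets above. The indices $j$ with $x\in U_j$ are then within $\rho_0$ of one another, so a single cluster $I$ contains them all. Consequently $|E(f\chi_{F_I})(x)|>1/(4\Lambda)$.

The bodies $H_j$ with $j\in I$ are comparable up to a factor $\Lambda^{C_\eps}$. Hence the corresponding sectors belong to $O_\eps(\log\Lambda)$ dyadic shells, and those in any one shell lie in a single sector of volume at most $\Lambda^{C_\eps}$. Apply \eqref{linear} to each shell, with $r=r_0$ and with $\eps/C_\eps$ in place of $\eps$. Since $r_0-1/\alpha\geq1$ and $\mu(F_I)\leq1$, this gives
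\begin{equation*}
|\{|E(f\chi_{F_I})|>1/(4\Lambda)\}|\lesssim_\eps\Lambda^{r_0+C\eps}\mu(F_I).
\end{equation*}
Summing over $I$ by means of \eqref{mass} proves \eqref{goal}, and with it Theorem \ref{mainthm}.
\end{proof}

\begin{remark} By Proposition \ref{global}, the full conjecture in a given dimension $n\geq4$ would follow from $\Loc(\frac{2n}{n-1})$. That local estimate is not proved here. The range in Theorem \ref{mainthm} ii) also falls short of the Stein--Tomas exponent.
\end{remark}

\end{document}
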